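# Separable equations of motion at quadratic order in spin in Killing–Yano spacetimes of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spacetimes with Killing–Yano symmetry, the motion of a spinning test body is known to separate at linear order in spin. We show that it separates through quadratic order in the off-shell Kerr–NUT–(A)dS metric of every dimension $D\ge4$, for generic orbits and any spin orientation. The body carries the quadrupole generated by the coupling $R_{abcd}S^{ab}S^{cd}$, which in four-dimensional Einstein spacetimes is that of a Kerr black hole. We combine the principal tensor $h$, its Killing vector $\xi$, the spin $S$ and the momentum $p$ into the pencil $(h+wS,\ \xi-wp)$, and show that it obeys the same equations as $(h,\xi)$. The pencil yields the constants of motion and a local shift of the worldline. After the shift, both the orbit and the spin follow from one explicit separated action. No field equations are assumed. In four dimensions we give decoupled equations in Carter–Mino time and illustrate them in Kerr–de Sitter spacetime.

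## I. Introduction and summary

Carter's separation of the geodesic equations [1] underlies most analytic work on orbits around rotating black holes, including models of extreme-mass-ratio inspirals. A real secondary also spins. Its spin couples to curvature at linear order, and it induces a quadrupole at quadratic order.

At linear order, separability survives. Skoupý and Witzany [2] mapped the motion in Kerr to a geodesic by shifting the worldline. Seenivasan, Ramond, Isoyama and Dolan [3] extended the shift to four-dimensional spacetimes with a non-degenerate Killing–Yano (KY) tensor, without using field equations. Witzany and Skoupý [4], building on Ref. [5], showed that the linear-in-spin Hamilton–Jacobi equation separates whenever geodesic motion and parallel transport do. Their argument applies in any dimension.

Reference [3] closes by asking whether separability persists at quadratic order, and how far the construction extends in higher dimensions. We treat the two questions together.

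### A. Spinning bodies beyond linear order

An extended test body obeys the Mathisson–Papapetrou–Tulczyjew–Dixon (MPTD) equations [6]. In Kerr, Rüdiger's linear-in-spin constants [7] extend to quadratic order if the body has the quadrupole of a black hole [8]. The resulting system is integrable, as it is in four-dimensional Einstein spacetimes with a KY tensor [9]. In Kerr, integrability has recently been carried to quartic order [10]. In higher dimensions, constants of motion are known for a related linear-in-spin model [11].

These works construct constants of motion but do not separate the equations. We know of no published separation for generic orbits beyond linear order.

### B. Hidden symmetry and integrable tops

In $D$ dimensions, the hidden symmetry is carried by the principal tensor $h$, a non-degenerate closed conformal KY two-form [12]. Its projection orthogonal to a geodesic is parallel transported [13], and the eigenplanes of that projection generalize Marck's frame [14].

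We also borrow from the theory of integrable tops. The pencil $h+wS$ is the "shift of argument" of Manakov and of Mishchenko and Fomenko [15]. Its connection with curvature operators is known for projectively equivalent metrics [16]. Our separation variables adapt the eigenvector prescription of Sklyanin and of Adams, Harnad and Hurtubise [17].

### C. Summary of main results

The off-shell metric has coordinates $(x_\mu,\psi_k)$ and arbitrary functions $X_\mu(x_\mu)$. Let $s$ count powers of the spin. Unless a lower accuracy is indicated, all dynamical statements hold up to $O(s^3)$.

First, we construct a generating function of constants of motion,

$$C(u,w)=-2wW(u)+w^2P(u)+w^3T(u)+w^4Y(u).\tag{1.1}$$

Here $W$ contains the Killing charges and $P$ the Carter-type constants, while $T=O(s)$ and $Y=O(s^2)$. We then define momenta $\pi_\mu(x)$ by $X_\mu^2\pi_\mu^2=\mathcal F$, where

$$\boxed{\;\mathcal F=XP-W^2+\frac{XWT}{P}+\frac{2XW^2(PY-T^2)}{P^3}+\frac{X^2(3T^2-4PY)}{4P^2}\;}\tag{1.2}$$

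with $X=X_\mu(x)$ and $W,P,T,Y$ evaluated at $u=x^2$.

Our main result holds under the genericity conditions (G1)–(G3) of Sec. II D. *There is a local shift $(x_\mu,\psi_k)\to(\tilde x_\mu,\tilde\psi_k)$ after which the motion is given by Jacobi's equations for the separated action*

$$\mathcal S=-H\tau+\sum_kL_k\tilde\psi_k+\sum_\mu\int^{\tilde x_\mu}\pi_\mu\,dx .\tag{1.3}$$

The derivatives of $\mathcal S$ with respect to the $D$ orbital constants are constant, Eq. (4.2). Its derivatives with respect to the spin constants give the spin, Eq. (4.3).

"Local" means that the shift is algebraic in $x_\mu$, $p$, $S$, the $X_\mu$ and finitely many of their derivatives, all taken at the body's position. This requirement is essential, because any perturbation can be absorbed by a shift that contains integrals along the orbit.

### D. Organization of the paper

Section II sets up the dynamics and the constants of motion. Section III constructs the shift. Section IV gives the separated equations, their four-dimensional form and two checks. We conclude in Sec. V. Conventions and the longer proofs are in the appendices.

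## II. Spinning test bodies and Killing–Yano symmetries

We regard two-forms as antisymmetric endomorphisms, with inner product $\langle A,B\rangle=\frac12A_{ab}B^{ab}$. The curvature operator is $\mathcal R(B)_{ab}=\frac12R_{abcd}B^{cd}$.

### A. Quadratic-in-spin MPTD dynamics

At quadrupolar order the MPTD equations are

$$\dot p_a=R_{abcd}S^{bc}\dot x^d-\tfrac16J^{bcde}\nabla_aR_{bcde},\qquad \dot S^{ab}=2p^{[a}\dot x^{b]}+\tfrac43R^{[a}{}_{cde}J^{b]cde}.\tag{2.1}$$

We impose the Tulczyjew–Dixon condition $Sp=0$. We fix the parameter $\tau$ by $p\cdot\dot x=p^2$, so that it is proper time per unit mass. In this normalization our quadrupole is

$$J^{abcd}=\tfrac34\left(S^{ab}S^{cd}-S^{[ab}S^{cd]}\right).\tag{2.2}$$

This coupling is familiar from the $\mathcal N=2$ worldline model [18]. It makes no reference to the KY structure.

In four dimensions, any tensor with the Weyl symmetries obeys $C_{abcd}S^{ab}S^{cd}=-4C_{acbd}S^aS^bu^cu^d$, where $S^a$ is the spin vector and $u^a$ the unit momentum. The Weyl part of (2.2) is therefore that of the Kerr quadrupole. In an Einstein spacetime only this part exerts a force or torque, so the model is then the test black hole of Refs. [8, 9]. Elsewhere, (2.2) is a choice of body. For $D>4$ it is not the Myers–Perry quadrupole [19].

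With (2.2), the torque is $-[\mathcal R(S),S]$. Differentiating $Sp=0$ gives

$$\big(p^2+S\mathcal R(S)\big)(\dot x-p)=O(s^3).$$

The equations of motion are thus

$$\dot x=p,\qquad \dot p=-\mathcal R(S)p-\tfrac12\langle S,(\nabla\mathcal R)S\rangle,\qquad \dot S=-[\mathcal R(S),S].\tag{2.3}$$

### B. Hidden symmetries: the principal tensor

Write $D=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set $\rho=n-1+\varepsilon$. The principal tensor satisfies $\nabla_\eta h=\eta\wedge\xi$ for every vector $\eta$. Its eigenvalues are $\pm ix_\mu$, $\mu=1,\dots,n$, together with $0$ if $D$ is odd. Where the $x_\mu$ are independent and have non-null gradients, the metric is locally [12]

$$g=\sum_\mu\Big[\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}\Big(\sum_{k=0}^{n-1}A_\mu^{(k)}d\psi_k\Big)^2\Big]+\frac{\varepsilon c}{A^{(n)}}\Big(\sum_{k=0}^nA^{(k)}d\psi_k\Big)^2 .\tag{2.4}$$

Here $U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)$ and $c\neq0$ is a constant. The $A^{(k)}$ are the elementary symmetric polynomials in the $x_\nu^2$, and the $A^{(k)}_\mu$ omit $x_\mu^2$. In Lorentzian signature $x_n=ir$.

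The primary Killing vector is $\xi=\partial_{\psi_0}$. Its projections on the eigenplanes and, for odd $D$, on the kernel of $h$ are

$$\xi_\mu=\frac1{U_\mu}\sum_{k=0}^{\rho}(-x_\mu^2)^{n-1-k}\partial_{\psi_k},\qquad \xi_{\rm ker}=\frac{\partial_{\psi_n}}{A^{(n)}}.\tag{2.5}$$

The norm of $\xi$ depends only on the eigenvalues of $h$. It therefore defines a Lorentz-invariant function on two-forms near $h$,

$$V(h):=-\tfrac12\xi^2=-\tfrac12\Big(\sum_\mu\frac{X_\mu}{U_\mu}+\frac{\varepsilon c}{A^{(n)}}\Big).\tag{2.6}$$

Its gradient and Hessian determine the geometry (Appendix B 1):

$$\nabla_\eta\xi=V'(h)\eta,\qquad \mathcal R=V''(h).\tag{2.7}$$

The second identity is a compact form of the curvature components computed in Ref. [20].

### C. Conserved quantities

Introduce a parameter $w$ and the pencil

$$h_w:=h+wS,\qquad \xi_w:=\xi-wp .\tag{2.8}$$

Expand $V'(h_w)=N_0+wN_1+w^2N_2$, where $N_j=O(s^j)$. By (2.7), $N_1=\mathcal R(S)$ and

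$$\tfrac12\langle S,(\nabla_\eta\mathcal R)S\rangle=\langle N_2,\eta\wedge\xi\rangle=\eta\cdot N_2\xi.$$

Along the worldline we then have

$$\dot h=p\wedge\xi,\qquad\dot\xi=N_0p,\qquad\dot p=-N_1p-N_2\xi,\qquad\dot S=-[N_1,S].$$

Invariance of $V$ gives $[V'(h_w),h_w]=0$, so $[N_0,h]=0$ and $[N_1,h]+[N_0,S]=0$. Define the metric-compatible derivative

$$\mathcal D:=\frac{\mathrm D}{d\tau}+N_1+\frac{N_0}w,$$

whose last two terms act on two-forms by commutator. Substitution gives

$$\mathcal Dh_w=p\wedge\xi=\frac{\xi}{w}\wedge\xi_w,\qquad \mathcal D\xi_w=V'(h_w)\frac{\xi}{w}.\tag{2.9}$$

These are the background equations for $(h,\xi)$, taken in the direction $\eta=\xi/w$. The first integrals of the background equations therefore become constants of motion.

To write them, let $\pm ix_\mu(w)$ be the eigenvalues of $h_w$. With $x_\mu=x_\mu(w)$, define

$$A=\prod_\mu(x_\mu^2-u),\qquad a=(-h_w^2-u)^{-1}\xi_w,\qquad G=A\,\xi_w\cdot a,$$

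$$\mathcal X=\sum_\mu\frac{X_\mu(x_\mu)+\varepsilon c/x_\mu^2}{U_\mu}\,\frac{A}{x_\mu^2-u}-\frac{\varepsilon c}u .$$

We show in Appendix B 2 that

$$C(u,w):=G-\mathcal X=\sum_{k=0}^\rho(-u)^{n-1-k}C_k(w)\tag{2.10}$$

is conserved for all $u$ and $w$.

The function $C$ vanishes at $w=0$. It is quadratic in $\xi_w$ and depends otherwise on $w$ only through $wS$. It therefore has the form (1.1), with

$$C_k=-2L_kw+P_kw^2+T_kw^3+Y_kw^4.$$

The $L_k$ are Dixon's charges for the Killing vectors $\partial_{\psi_k}$. The leading coefficient is

$$C_0=\xi_w^2+2V(h_w)=-2L_0w+2Hw^2,\qquad 2H=p^2+\langle S,\mathcal RS\rangle=:-m^2 .\tag{2.11}$$

In odd dimensions the last coefficient is constrained. If $v_0$ is the unit vector in the kernel of $h_w$, then

$$C_n=\varpi^2-c,\qquad \varpi=\sqrt{A|_{u=0}}\;\xi_w\cdot v_0,\tag{2.12}$$

where $\varpi$ is cubic in $w$ at our order. This fixes $L_n$, up to sign, in terms of $P_n,T_n,Y_n$.

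### D. The Marck frame and the labels of an orbit

We assume that the limiting timelike geodesic at $s=0$ satisfies three conditions.

- **(G1)** It stays where (2.4) is regular: the $x_\mu^2$ are distinct, $X_\mu\ne0$, and $x_\mu\neq0$ if $D$ is odd.
- **(G2)** The $\rho$ roots of $P(u)$ are distinct and non-zero, and none equals an $x_\mu^2$.
- **(G3)** Its turning points are simple zeros of $X_\mu P-W^2$.

The last part of (G2) holds along the whole orbit if $P$ and $W$ have no common root. No condition is placed on the spin orientation.

We shall expand first in $s$ and then at large $w$. Write $[f]_l$ for the coefficient of $w^l$. Let $O_k$ denote $w^{-k}$ times a power series in $sw$ and $1/w$. At our order, a term in $O_k$ contains no power above $w^{2-k}$.

By (G2), the zeros $u=\ell_i(w)^2$ of $C$, $i=1,\dots,\rho$, have expansions

$$\ell_i=\mathcal M_iw^2+I_iw+\lambda_i+[\ell_i]_{-1}w^{-1}+\dots\tag{2.13}$$

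All coefficients are conserved, with $I_i=O(s)$ and $\mathcal M_i=O(s^2)$.

At $s=0$, the map $(P_k,T_k/s,Y_k/s^2)_{k\ge1}\mapsto(\lambda_i,I_i/s,\mathcal M_i/s^2)$ is triangular. It is invertible because the roots are simple. We may therefore label $C$ by $I_i$, $\mathcal M_i$ and the $D$ orbital constants

$$\gamma_A=(L_0,\dots,L_{n-1},H,\lambda_1,\dots,\lambda_\rho).$$

The zeros $u=\hat\ell_i^2$ of $G=C+\mathcal X$ satisfy $\hat\ell_i=\ell_i+O_2$. Let $a_i$ be the value of $a$ at such a zero. Let $e_i$ be the unit vector along $a_i/w$, and put $\hat e_i=h_we_i/\hat\ell_i$.

We have $\xi_w\cdot a_i=\xi_w\cdot h_wa_i=0$ and $h_w^2a_i=-\hat\ell_i^2a_i-\xi_w$. Hence $(e_i,\hat e_i)$ are orthonormal bases of the eigenplanes of $\Phi$, the projection of $h_w$ orthogonal to $\xi_w$. Adding one leg in even dimensions gives an orthonormal frame $\mathbf e(w)$ of $\xi_w^\perp$, in which

$$\mathbf e^T\Phi\,\mathbf e=\sum_i\hat\ell_i\mathsf E_i .$$

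The constant matrix $\mathsf E_i$ represents $\hat e_i\wedge e_i$. We call the span of the $\mathsf E_i$ diagonal, and its orthogonal complement off-diagonal.

At $s=0$ and $w=\infty$, $\mathbf e$ is the Marck frame of Ref. [14]. Let $\Sigma$ be the matrix of $S$ in that frame, and let $\Lambda=\sum_i\lambda_i\mathsf E_i$. Up to $O_1$, the $\pm i\ell_i$ are eigenvalues of $\Lambda+w\Sigma$. Second-order perturbation theory gives

$$I_i=\langle\mathsf E_i,\Sigma\rangle+O(s^2),\qquad \mathcal M_i=\tfrac12\big\langle\Sigma,\ \mathrm{ad}_{\mathsf E_i}\mathrm{ad}_\Lambda^{-1}\Sigma\big\rangle .\tag{2.14}$$

Thus the $I_i$ are the parallel spin components, and the $\mathcal M_i$ are Manakov's quadratic Hamiltonians [15]. The operators $\mathrm{ad}_{\mathsf E_i}$ commute, so $\partial\mathcal M_i/\partial\lambda_j=\partial\mathcal M_j/\partial\lambda_i$ at fixed $\Sigma$.

Finally, we define

$$\Omega_i=\hat\ell_i\,p\cdot a_i,\qquad\Omega=\sum_i\Omega_i\mathsf E_i,\qquad B=\mathbf e^T\partial_w\mathbf e,\tag{2.15}$$

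together with $B_i=\langle\mathsf E_i,B\rangle$, $b=[B]_{-2}$ and $\beta=[B]_0$. All expansion coefficients of these objects are local.

## III. The covariant worldline shift

We first find points that move on fixed curves, two for each coordinate $x_\mu$. We then compute their Abel sums, and finally merge each pair into one shifted coordinate.

### A. Separation variables

Let $h_wv_\mu^\pm=\pm ix_\mu(w)v_\mu^\pm$ with $v_\mu^+\cdot v_\mu^-=1$, and set $z_\mu^\pm=\xi_w\cdot v_\mu^\pm$. Evaluating (2.10) at $u=x_\mu(w)^2$ gives

$$F_\mu\big(x_\mu(w),w\big)=2U_\mu z_\mu^+z_\mu^-,\qquad F_\mu(x,w):=X_\mu(x)+C(x^2,w).\tag{3.1}$$

At $s=0$, $z_\mu^\pm$ is linear in $w$. Its slope is non-zero by (G2), and its intercept is non-zero by (G1). It thus has a unique zero $w_\mu^\pm\ne0$ that is regular as $s\to0$. By (3.1), the points

$$q_\mu^\pm=\big(x_\mu(w_\mu^\pm),\ w_\mu^\pm\big)$$

lie on the curve $F_\mu=0$. This curve is fixed during the motion and involves only one metric function. It is smooth along the orbit by (G3).

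To find the motion of $q^+$, we suppress the index $\mu$. At fixed $w$, Eq. (2.9) gives $i\partial_\tau x=v^-\cdot(p\wedge\xi_w)v^+$. Where $z^+=0$, this becomes $\partial_\tau x=iz^-\,p\cdot v^+$. Differentiating (3.1) at the same point gives

$$F_x\,\partial_\tau x=2Uz^-\partial_\tau z^+,\qquad F_w+F_x\,\partial_wx=2Uz^-\partial_wz^+ .$$

We insert these into $\dot w=-\partial_\tau z^+/\partial_wz^+$ and $\dot x=\partial_\tau x+\dot w\,\partial_wx$. The point $q^-$ is treated in the same way, with $i\to-i$. The result is

$$\dot q_\mu^\pm=\pm i\kappa_\mu^\pm\,(\partial_wF_\mu,\,-\partial_xF_\mu),\qquad \kappa_\mu^\pm=\operatorname*{Res}_{w=w_\mu^\pm}\frac{p\cdot v_\mu^\pm}{2U_\mu z_\mu^\pm}.\tag{3.2}$$

Where both $z^\pm$ vanish, this holds by continuity.

### B. The Abel sums

Let $\delta$ be a constant variation of the labels, with $\delta\gamma_A=O(1)$, $\delta I_i=O(s)$ and $\delta\mathcal M_i=O(s^2)$. On each curve, define the one-form

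$$\omega_\delta=i\,\delta\Big(\frac1w\Big)\Big|_x\,dx=\frac{i\,\delta C}{w^2\,\partial_wF_\mu}\,dx .\tag{3.3}$$

It is regular along the orbit, including at turning points. By (3.2), the Abel sum

$$\mathcal A_\delta=\frac12\sum_\mu\Big(\int^{q_\mu^+}-\int^{q_\mu^-}\Big)\omega_\delta$$

has derivative $\dot{\mathcal A}_\delta=-\frac12\sum_{\mu,\pm}\kappa_\mu^\pm\,\delta C/w^2$. This is a sum of residues. Applying the residue theorem in $w$ and then in $u$ gives (Appendix B 3)

$$\dot{\mathcal A}_\delta+\sum_k\delta L_k\dot\psi_k-\delta H=\sum_i[\,\delta\ell_i\,\Omega_i\,]_1 .\tag{3.4}$$

Part of the right-hand side is the derivative of a local function. To write it, regard the $i$th eigenvalue modulus as a function on antisymmetric matrices. Let $Z_i$ be the coefficient of $w^2$ in its gradient at $\Lambda+w\Sigma$, and put

$$\chi_\delta=\sum_i\Big\{\delta\lambda_i\big([B_i]_0-\langle b,Z_i\rangle\big)+\tfrac12[\delta\ell_i]_{-1}[B_i]_1\Big\}=O(s).\tag{3.5}$$

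We show in Appendix B 4 that

$$\frac d{d\tau}\Big(\mathcal A_\delta+\sum_k\delta L_k\psi_k-\tau\,\delta H+\chi_\delta\Big)=\sum_j\delta I_j[\Omega_j]_0+\sum_j\Big(\delta\mathcal M_j-\sum_i\frac{\partial\mathcal M_j}{\partial\lambda_i}\delta\lambda_i\Big)[\Omega_j]_{-1}.\tag{3.6}$$

From now on, $\partial/\partial\gamma_A$ is taken at fixed $I_j$ and $\Sigma$, so that $\mathcal M_j$ varies through (2.14). This is a constant variation: $\partial\mathcal M_j/\partial\lambda_i$ is invariant under diagonal rotations, and these describe the evolution of $\Sigma$ at leading order. For these $D$ variations, the right-hand side of (3.6) vanishes.

### C. Determining the shift

For given $x$, the equation $F_\mu=0$ has two roots $w_\pm(x)$ that stay finite as $s\to0$. Let $\iota$ exchange them. This map is regular, as Eq. (4.1) shows, and $\iota q_\mu^+=q_\mu^-$ at $s=0$.

For points $\tilde q_\mu=(\tilde x_\mu,\tilde w_\mu)$ on the curves and Killing coordinates $\tilde\psi_k$, set

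$$\Xi_\delta=\frac12\sum_\mu\Big(\int_{\tilde q_\mu}^{q_\mu^+}-\int_{\iota\tilde q_\mu}^{q_\mu^-}\Big)\omega_\delta+\sum_k\delta L_k(\psi_k-\tilde\psi_k)+\chi_\delta .\tag{3.7}$$

We define the shifted worldline by the $D$ conditions

$$\Xi_{\partial/\partial\gamma_A}=0 .\tag{3.8}$$

At $s=0$ they are solved by $\tilde q_\mu=q_\mu^+$ and $\tilde\psi_k=\psi_k$. The Jacobian there is invertible. To see this, use the equivalent labels $(L_0,\dots,L_\rho,P_0,\dots,P_{n-1})$, and move $\tilde q_\mu$ along $i(\partial_wF_\mu,-\partial_xF_\mu)$. The Jacobian is then block triangular. Up to sign, its diagonal blocks are the identity and the Vandermonde matrix $(-x_\mu^2)^{n-1-k}$.

The arcs in (3.7) have length $O(s)$, so the integrals reduce to Taylor polynomials. Equation (3.8) therefore fixes the first- and second-order shifts uniquely, by two inversions of this matrix, and both shifts are local.

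The shifts are also real. On a spacelike eigenplane, complex conjugation exchanges $q^+$ and $q^-$, so conjugation followed by $\iota$ preserves (3.8). On the timelike eigenplane, all terms are real as functions of $r$. Uniqueness then gives reality.

## IV. Separable motion

### A. The off-shell metric in any dimension

To isolate the two finite roots, we factorize

$$F_\mu=(1+\alpha_1w+\alpha_2w^2)(X-2\tilde Ww+\tilde Pw^2).\tag{4.1}$$

Matching powers of $w$ gives

$$\alpha_1=\frac TP+\frac{2W(PY-T^2)}{P^3},\qquad\alpha_2=\frac YP,$$

$$\tilde W=W+\tfrac12\alpha_1X,\qquad \tilde P=P+2\alpha_1W+(\alpha_1^2-\alpha_2)X .$$

In particular, $\iota$ sends $w$ to $2\tilde W/\tilde P-w$. Define $\pi_\mu=\frac i2(1/w_+-1/w_-)$. Then

$$X^2\pi_\mu^2=X\tilde P-\tilde W^2=XP-W^2+\alpha_1XW+\big(\tfrac34\alpha_1^2-\alpha_2\big)X^2,$$

which is Eq. (1.2).

We have $\delta\pi_\mu\,dx=\frac12(\omega_\delta-\iota^*\omega_\delta)$. The bracket on the left of (3.6) therefore equals $\delta\mathcal S+\Xi_\delta$, up to a constant. With (3.8), we obtain the separated equations of motion

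$$\boxed{\;\sum_\mu\int^{\tilde x_\mu}\frac{\partial\pi_\mu}{\partial\gamma_A}\,dx+\sum_k\frac{\partial L_k}{\partial\gamma_A}\tilde\psi_k-\frac{\partial H}{\partial\gamma_A}\tau=\text{const}.\;}\tag{4.2}$$

For the spin, define $\vartheta_j=\partial\mathcal S/\partial I_j$ and $t_j=\partial\mathcal S/\partial\mathcal M_j$, both measured from the initial time. Equation (3.6) gives

$$[\Omega_j]_0=\frac{d}{d\tau}\big(\vartheta_j+\Xi_{\partial/\partial I_j}\big)+O(s^2),\qquad[\Omega_j]_{-1}=\dot t_j+O(s).$$

Appendix B 5 constructs a local matrix $\hat\Sigma=\Sigma+O(s^2)$ whose evolution, Eq. (B.8), involves only these two rates. We rotate it by $\exp(-\sum_j\Xi_{\partial/\partial I_j}\mathsf E_j)$ and call the result $\tilde\Sigma$. Then

$$\dot{\tilde\Sigma}=\sum_j\big[\dot\vartheta_j\mathsf E_j+\dot t_j\,\mathrm{ad}_{\mathsf E_j}\mathrm{ad}_\Lambda^{-1}\tilde\Sigma,\ \tilde\Sigma\big].$$

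With initial value $\Sigma_{\rm in}$, the solution at our order is

$$\tilde\Sigma=\mathrm{Ad}_{\exp\sum_j\vartheta_j\mathsf E_j}\Big(\Sigma_{\rm in}+\sum_jt_j\big[\mathrm{ad}_{\mathsf E_j}\mathrm{ad}_\Lambda^{-1}\Sigma_{\rm in},\ \Sigma_{\rm in}\big]\Big).\tag{4.3}$$

The spin thus precesses through the corrected Marck angles $\vartheta_j$ and follows the Manakov flows for times $t_j$. Each angle and each time is a sum of separated quadratures.

At $s=0$, the variables $(\tilde q_\mu,\tilde\psi_k,\gamma_A,\tilde\Sigma/s)$ are local coordinates on phase space. The change of variables can therefore be inverted order by order, which recovers $x$, $p$ and $S$. This proves the result stated in Sec. I C.

### B. Four dimensions

We use the coordinates of Ref. [3], namely $(x_1,x_2)=(y,ir)$ and $(\psi_0,\psi_1)=(\zeta,\varphi)$. The metric functions are $(X_1,X_2)=(-\Theta,-\Delta)$, and the Killing charges are $(L_0,L_1)=(-E,-L)$. The principal tensor is the dual of the KY tensor, $h=f^\star$.

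Equation (2.10) becomes

$$-C=u\,(2Ew-m^2w^2)+(h_w^\star\xi_w)^2-\mathcal U(h_w),\qquad \mathcal U(h)=\frac{r^2\Theta+y^2\Delta}{r^2+y^2}.$$

We expand this using $A^\star B^\star=BA+\langle A,B\rangle$ and $Sp=0$. With $S_\circ^2=\langle S,S\rangle$, we find

$$-C=-2w(L-Eu)+w^2(Q-m^2u)+\mathcal Tw^3+m^2S_\circ^2w^4,\tag{4.4}$$

$$Q=(fp+S^\star\xi)^2+2f\xi\cdot S^\star p-\tfrac12\mathcal U''(S,S),\qquad \mathcal T=m^2f^\star_{ab}S^{ab}-2ES_\circ^2 .\tag{4.5}$$

Thus $Q$ is a Carter constant for arbitrary $\Delta$ and $\Theta$, and Rüdiger's invariant $f^\star_{ab}S^{ab}$ needs no correction.

The single root of (4.4) is

$$\ell^2=\frac{Q-2L/w+\mathcal Tw+m^2S_\circ^2w^2}{m^2-2E/w}.$$

Taking $I=[\ell]_1$ and solving for $\mathcal T$ gives

$$\mathcal T=2m\sqrt Q\,I+E\,(I^2-S_\circ^2)+\frac{m^2L}Q\,(3I^2-S_\circ^2).\tag{4.6}$$

Here $\mathcal M=(S_\circ^2-I^2)/2\lambda$. The orbital derivatives are therefore those with respect to $(E,L,Q,m^2)$ at fixed $I$ and $S_\circ$.

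The function $\mathcal F(X,W,P,T,Y)$ is unchanged when all its arguments change sign. Hence $\Delta^2\pi_r^2=-\mathcal F_r$ and $\Theta^2\pi_y^2=\mathcal F_y$, with

$$\mathcal F_r=\mathcal F\big(\Delta,\ L+Er^2,\ Q+m^2r^2,\ \mathcal T,\ m^2S_\circ^2\big),$$

$$\mathcal F_y=\mathcal F\big(\Theta,\ L-Ey^2,\ Q-m^2y^2,\ \mathcal T,\ m^2S_\circ^2\big).$$

The $Q$ equation in (4.2) defines a Carter–Mino time,

$$d\tilde\lambda=2\,\partial_Q\pi_y\,d\tilde y=-2\,\partial_Q\pi_r\,d\tilde r.$$

In this time the radial and polar motions decouple:

$$\Big(\frac{d\tilde r}{d\tilde\lambda}\Big)^2=-\frac{\Delta^2\mathcal F_r}{(\partial_Q\mathcal F_r)^2},\qquad\Big(\frac{d\tilde y}{d\tilde\lambda}\Big)^2=\frac{\Theta^2\mathcal F_y}{(\partial_Q\mathcal F_y)^2}.\tag{4.7}$$

For any constant $\gamma$, put

$$\mathcal K_\gamma=\frac{\partial_\gamma\mathcal F_y}{\partial_Q\mathcal F_y}-\frac{\partial_\gamma\mathcal F_r}{\partial_Q\mathcal F_r},$$

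which is a function of $\tilde y$ minus a function of $\tilde r$. The remaining equations are

$$\frac{d\tilde\zeta}{d\tilde\lambda}=\tfrac12\mathcal K_E,\qquad\frac{d\tilde\varphi}{d\tilde\lambda}=\tfrac12\mathcal K_L,\qquad\frac{d\tau}{d\tilde\lambda}=-\mathcal K_{m^2},\qquad\frac{d\vartheta}{d\tilde\lambda}=\tfrac12\mathcal K_I .\tag{4.8}$$

In four dimensions the Manakov flow is itself a rotation in the Marck plane. The total precession angle $\vartheta$ includes it, because $\mathcal K_I$ is taken at fixed $S_\circ$. This angle is accurate through $O(s)$, which determines the spin through $O(s^2)$.

At $s=0$, the last equation in (4.8) is the Marck equation as given in Ref. [3]. At $O(s)$, the action is that of Ref. [4].

### C. Example: Kerr–de Sitter spacetime

For mass $M$, rotation parameter $a$ and cosmological constant $\Lambda_c$,

$$\Delta=(r^2+a^2)\Big(1-\frac{\Lambda_cr^2}3\Big)-2Mr,\qquad\Theta=(a^2-y^2)\Big(1+\frac{\Lambda_cy^2}3\Big).$$

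The Boyer–Lindquist coordinates follow from $y=a\cos\theta$, $t=\zeta+a^2\varphi$ and $\phi=a(1+\Lambda_ca^2/3)\varphi$. With these functions, Eqs. (4.6)–(4.8) describe a test Kerr black hole on a generic orbit. We check them in two limits, taking $\Lambda_c=0$ and $m=1$.

*Aligned spin.* Consider an equatorial orbit with axial angular momentum $J$ and aligned spin $\sigma$. Then $\mathcal U(h_w)=a^2$, and $h_w^\star\xi_w$ has a single component. The radial curve is

$$x\,r^2-2Mr+\big[a+(J-aE)w-\sigma w^2\big]^2=0,\qquad x:=1-2Ew+w^2 .$$

By (3.2), a circular orbit sits at a singular point of this curve. There $r=M/x$, and the bracket equals $Mx^{-1/2}$ for prograde motion. The first law $dE=\Omega_\phi\,dJ$ then gives $\Omega_\phi^{-1}=a+Mx^{-3/2}$ and

$$E-\Omega_\phi J=\frac{\sqrt{(1-3x+2ax^{3/2}/M)(1-2\sigma x^{3/2}/M)}}{1+ax^{3/2}/M}+O(\sigma^3).$$

As $a\to0$, the quadratic term of the energy is

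$$\frac{\sigma^2}{M^2}\,\frac{x^3(1-4x)}{2\sqrt{1-3x}}=\frac{\sigma^2}{M^2}\Big(\frac12x^3-\frac54x^4-\frac{21}{16}x^5+\dots\Big).$$

This agrees with the test-body limit of the post-Newtonian binding energy [21].

*Perpendicular spin.* For $I=0$ and $a\to0$, the radial part of $\frac12\mathcal K_{S_\circ^2}$ is

$$\frac M{2r}+\frac d{d\tilde\lambda}\left(\frac{dr/d\tilde\lambda}{2r(r^2+Q)}\right).$$

In the weak field, the radial action $\frac1{2\pi}\oint\pi_r\,dr$ therefore gains $M^2S_\circ^2/(2Q^{3/2})$. The leading spin–orbit Hamiltonian, at fixed orbital and total angular momentum, contributes $\frac34$ to this coefficient. The Newtonian quadrupole contributes $-\frac14$. Their sum is the required $\frac12$.

## V. Discussion and conclusions

We have shown that the principal tensor separates the MPTD equations through quadratic order in spin, in every dimension and for arbitrary metric functions. The mechanism is Eq. (2.9): for the quadrupole (2.2), the body's momentum and spin deform $(h,\xi)$ without changing the equations that this pair obeys. The only effect of spin on the form of the separated curves is the addition of the terms $w^3T$ and $w^4Y$.

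The result has several limits:

- It is perturbative in spin, and it concerns the quadrupole (2.2).
- It excludes degenerate principal tensors and orbits that violate (G1)–(G3).
- The shift is specified by the finite prescription (3.8), which we have not expanded in components.
- Unlike in Ref. [3], the shifted worldline is not claimed to be a geodesic or a Lorentz-force orbit.

The construction stops at quadratic order because the cubic term of $V'(h_w)$ has no counterpart in (2.3). In Kerr, constants of motion exist through quartic order [10]. It would be interesting to know whether a corrected pencil reaches that order.

## Appendix A: Conventions and notations

The signature is $(-,+,\dots,+)$. The wedge product acts as

$$(\eta\wedge\eta')v=\eta\,(\eta'\cdot v)-\eta'(\eta\cdot v),$$

so that $\langle A,\eta\wedge\eta'\rangle=\eta\cdot A\eta'$. For commuting vector fields, $\mathcal R(\eta\wedge\eta')=[\nabla_\eta,\nabla_{\eta'}]$.

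Transposes use the metric. The operator $\mathrm{ad}_\Lambda^{-1}$ acts on the off-diagonal part of its argument. Primes on functions of a two-form denote derivatives with respect to that two-form. The $X_\mu$ are smooth, and their values at points displaced by a complex $O(s)$ amount mean Taylor polynomials.

## Appendix B: Covariant proofs

### 1. The curvature is a Hessian

Let $N\eta=\nabla_\eta\xi$, and let $\mathfrak t$ be the space of two-forms commuting with $h$. By (G1), $\mathfrak t$ is spanned by the area forms of the eigenplanes, and $\xi$ has a non-null projection on each plane. An element of $\mathfrak t$ that annihilates $\xi$ is therefore zero.

Since $\mathcal L_\xi h=0$ and $\nabla_\xi h=0$, we have $N\in\mathfrak t$. Invariance of $V$ gives $V'\in\mathfrak t$. Differentiating (2.6) gives $\eta\cdot V'\xi=\eta\cdot N\xi$ for all $\eta$. Hence $N=V'$.

The Ricci identity for $h$ reads

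$$[\mathcal R(\eta\wedge\eta'),h]=\eta'\wedge N\eta-\eta\wedge N\eta'=-[N,\eta\wedge\eta'].$$

Differentiating $[V'(h),h]=0$ shows that $V''$ obeys the same relation. The symmetric operator $\mathcal R-V''$ thus takes values in $\mathfrak t$.

Kostant's formula gives $\nabla_\eta N=\mathcal R(\eta\wedge\xi)$, while the chain rule gives $\nabla_\eta N=V''(\eta\wedge\xi)$. For any two-form $\sigma$, it follows that

$$\eta\cdot\big[(\mathcal R-V'')\sigma\big]\xi=\big\langle\sigma,(\mathcal R-V'')(\eta\wedge\xi)\big\rangle=0 .$$

So $(\mathcal R-V'')\sigma$ lies in $\mathfrak t$ and annihilates $\xi$. It vanishes, which proves (2.7).

### 2. Conservation of $C$

Put $\eta=\xi/w$ and $R_u=(-h_w^2-u)^{-1}$. Using (2.9) and $\xi_w\cdot h_wa=0$, we find

$$\frac d{d\tau}(\xi_w\cdot a)=2a\cdot V'\eta+2a\cdot(\eta\wedge\xi_w)h_wa=2a\cdot V'\eta-2(\xi_w\cdot a)(\eta\cdot h_wa),$$

$$\dot A/A=-\operatorname{tr}\big(R_uh_w(\eta\wedge\xi_w)\big)=2\,\eta\cdot h_wa .$$

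Therefore $\dot G=2A\,a\cdot V'\eta$.

The function $\mathcal X$ equals $X_\nu(x_\nu)$ at $u=x_\nu^2$, and its leading term is $-2V(-u)^{n-1}$. So $\partial\mathcal X/\partial x_\mu$ is a polynomial of degree at most $n-1$ that vanishes at $x_\nu^2$ for all $\nu\ne\mu$. Comparing leading terms gives

$$\frac{\partial\mathcal X}{\partial x_\mu}=-\frac{2A}{x_\mu^2-u}\frac{\partial V}{\partial x_\mu},\qquad\text{that is,}\qquad\mathcal X'=-2AR_uV' .$$

Hence $\dot{\mathcal X}=\langle\mathcal X',\eta\wedge\xi_w\rangle=2A\,a\cdot V'\eta=\dot G$, and $C$ is conserved.

To identify the $L_k$, set $w=0$ and $K=AR_u$. Equation (2.5) gives $K\xi=\sum_k(-u)^{n-1-k}\partial_{\psi_k}$. The term of $C$ linear in $w$ gives

$$W=p\cdot K\xi-\tfrac12\xi\cdot K'(S)\xi-\langle KN_0,S\rangle .$$

Both $\eta'\cdot K'(\eta\wedge\xi)\xi$ and $\frac12\xi\cdot K'(\eta'\wedge\eta)\xi$ equal

$$A\big[(\eta'\cdot a)(\eta\cdot ha)-(\eta\cdot a)(\eta'\cdot ha)+(\xi\cdot a)(\eta'\cdot R_uh\eta)\big].$$

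It follows that $W=p\cdot K\xi+\frac12S^{ab}\nabla_a(K\xi)_b$, which is Dixon's charge.

### 3. The residue identity

Consider the rational function $\delta C\,(p\cdot a)/G$ of $u$. Let $\Gamma(w)$ be minus the sum of its residues on the spectrum of $-h_w^2$:

$$\Gamma=\sum_{\mu,\pm}\delta C(x_\mu^2,w)\frac{p\cdot v_\mu^\pm}{2U_\mu z_\mu^\pm}+\varepsilon\,\frac{\delta C_n\;p\cdot v_0}{A|_{u=0}\;\xi_w\cdot v_0}.\tag{B.1}$$

At each order in $s$, $\Gamma$ is rational in $w$. The last term has no pole, because $\delta C_n=2\varpi\,\delta\varpi$ by (2.12).

The finite poles of $\Gamma/w^2$ are thus the $w_\mu^\pm$ and $w=0$. The former have residues $\kappa_\mu^\pm\delta C/w^2$. At $w=0$, we use $\delta C=-2w\,\delta W+O(w^2)$ and decompose the Killing part of $p$ along the vectors (2.5). This gives the residue $-2\sum_k\delta L_k\dot\psi_k$. The residue theorem in $w$ yields

$$-2\dot{\mathcal A}_\delta-2\sum_k\delta L_k\dot\psi_k=[\Gamma]_1 .\tag{B.2}$$

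The remaining poles in $u$ lie at infinity and at the zeros of $G$. The residue theorem in $u$ therefore gives

$$\Gamma=\delta C_0\,\frac{p\cdot\xi_w}{\xi_w^2}+\sum_i\frac{\delta C}{\partial_uG}\Big|_{u=\hat\ell_i^2}\,p\cdot a_i .$$

The coefficient of $w$ in the first term is $-2\delta H$. For the second, we use $G/w^2=C/w^2+O_2$. Varying $C(\ell_i^2,w)=0$ then gives $\delta C/\partial_uG=-2\ell_i\,\delta\ell_i+O_2$. Also $p\cdot a_i=\xi\cdot a_i/w\in O_0$. Since a term in $O_2$ has no $w^1$ coefficient,

$$[\Gamma]_1=-2\delta H-2\sum_i[\delta\ell_i\,\Omega_i]_1 .$$

Together with (B.2), this proves (3.4).

### 4. The frame at large $w$

Let $\nu=\xi_w/w\in O_0$. Equation (2.9) gives $\mathcal D\nu\in O_2$ and $\mathcal Dh_w=\xi\wedge\nu$. Projection orthogonal to $\nu$ annihilates $\xi\wedge\nu$, so $\mathcal D\Phi\in O_2$. By (G2), the off-diagonal part of $\mathbf e^T\mathcal D\mathbf e$ is then in $O_2$. The component of $\mathcal D\mathbf e$ along $\nu$ is also in $O_2$.

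For the diagonal part, put $\bar a_i=a_i/w$ and differentiate $(-h_w^2-\hat\ell_i^2)\bar a_i=\nu$. This gives

$$\mathcal D\bar a_i=-(\xi\cdot\bar a_i)\,h_w\bar a_i+(\text{an even function of }h_w)\,\nu+O_2 .$$

The middle term is orthogonal to $\hat e_i$, because $h_w$ is antisymmetric. Hence $\hat e_i\cdot\mathcal De_i=-\Omega_i+O_2$, and

$$\mathcal D\mathbf e=-\mathbf e\,\Omega+O_2 .\tag{B.3}$$

We differentiate this in $w$, using $\partial_w\mathcal D=-N_0/w^2$. With $\mathcal N=\mathbf e^TN_0\mathbf e$, we obtain

$$\dot B-[\Omega,B]=-\partial_w\Omega+\frac{\mathcal N}{w^2}+O_3 .\tag{B.4}$$

Write $\mathsf d=d/d\tau-\mathrm{ad}_{[\Omega]_0}$. At $s=0$ we have $B=O(w^{-2})$. The $w^{-2}$ and $w^0$ coefficients of (B.4) therefore give

$$\mathsf d\,b=[\Omega]_{-1}+[\mathcal N]_0+O(s),\qquad \mathsf d\,\beta=-[\Omega]_1+O(s^2).\tag{B.5}$$

The commutator in (B.4) has no diagonal part. The diagonal $w^1$ and $w^0$ coefficients thus give, through $O(s^2)$,

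$$[\Omega_i]_2=-\tfrac12\frac d{d\tau}[B_i]_1,\qquad[\Omega_i]_1=-\frac d{d\tau}[B_i]_0+\big\langle[\mathcal N]_0,Z_i\big\rangle .\tag{B.6}$$

In the last term we used that $\mathbf e\,\mathsf E_i\mathbf e^T$ is the gradient of the $i$th eigenvalue modulus at $\Phi$. Up to $O_1$, $\Phi$ is $\Lambda+w\Sigma$ in the Marck frame.

At leading order the spin is parallel transported, so $\mathsf d\Sigma=O(s^2)$. The matrix $Z_i$ is quadratic in $\Sigma$ and equivariant under diagonal rotations, so $\mathsf dZ_i=O(s^3)$. By its definition,

$$\langle Z_i,\mathsf E_j\rangle=\frac{\partial\mathcal M_i}{\partial\lambda_j}=\frac{\partial\mathcal M_j}{\partial\lambda_i}.$$

The first equation in (B.5) now gives

$$\big\langle[\mathcal N]_0,Z_i\big\rangle=\frac d{d\tau}\langle b,Z_i\rangle-\sum_j\frac{\partial\mathcal M_j}{\partial\lambda_i}[\Omega_j]_{-1}.\tag{B.7}$$

Finally, at our order,

$$[\delta\ell_i\,\Omega_i]_1=\delta\mathcal M_i[\Omega_i]_{-1}+\delta I_i[\Omega_i]_0+\delta\lambda_i[\Omega_i]_1+[\delta\ell_i]_{-1}[\Omega_i]_2 .$$

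Inserting (B.6) and (B.7) turns (3.4) into (3.6).

### 5. The spin equation

Let $\Sigma_w=\mathbf e^TS\,\mathbf e$. We have $\mathcal DS=[N_0,S]/w$, and $Sp=0$ gives $S\nu=S\xi/w$. With (B.3), it follows that

$$\dot\Sigma_w=\big[\Omega+\mathcal N/w,\ \Sigma_w\big]+s\,O_2 .$$

The remainder has no $w^0$ coefficient at our order. To leading order in $s$, the definition of $B$ gives

$$[\Sigma_w]_1=[\Sigma,\beta],\qquad[\Sigma_w]_{-1}=[b,\Sigma],\qquad[\mathcal N]_1=\big[[\mathcal N]_0,\beta\big].$$

Taking the $w^0$ coefficient and using (B.5), we find

$$\mathsf d[\Sigma_w]_0=\big[\mathsf db,[\Sigma,\beta]\big]-\big[\mathsf d\beta,[b,\Sigma]\big]+\big[[\mathsf db,\beta],\Sigma\big]-\big[\big[[\Omega]_{-1},\beta\big],\Sigma\big].$$

By the Jacobi identity, the first three terms sum to $-\mathsf d[\beta,[b,\Sigma]]$. Since $\mathbf e$ diagonalizes $\Lambda+w\Sigma$ at leading order, the off-diagonal part of $\beta$ is $-\mathrm{ad}_\Lambda^{-1}\Sigma+O(s^2)$.

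The local matrix $\hat\Sigma:=[\Sigma_w]_0+[\beta,[b,\Sigma]]$ therefore obeys

$$\dot{\hat\Sigma}=\sum_j\Big[[\Omega_j]_0\,\mathsf E_j+[\Omega_j]_{-1}\,\mathrm{ad}_{\mathsf E_j}\mathrm{ad}_\Lambda^{-1}\hat\Sigma,\ \hat\Sigma\Big],\tag{B.8}$$

which is the equation used in Sec. IV A.
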